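\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{\mathbb{P}}\newcommand{\Z}{\mathbb{Z}}\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\CT}{CT}\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\Sym}{Sym}
\newcommand{\proofend}{\hfill$\Box$\bigskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Counting curves of any genus on $\PP^2_n$ with tangency conditions and Hodge classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Caporaso--Harris type formula for $\PP^2_n$, the plane blown up at any number of generic points. It computes the Gromov--Witten invariants of every divisor class and genus, with arbitrary fixed and moving tangency conditions to an exceptional divisor $E$ and with any Chern class of the Hodge bundle inserted. The same formula applies when $E$ is a line or a conic, with any number of blown-up points on it and outside it. The only initial value of the recursion is $1$, and we solve it in closed form. Special cases are the Severi degrees of Shoval and Shustin on $\PP^2_6$ and $\PP^2_{a,1}$. For $n\ge8$ we show that the corresponding Severi varieties can have excess dimension.
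\end{abstract}

\tableofcontents

\section{Introduction}

Caporaso and Harris \cite{CH} count plane curves of any degree and genus by a recursion that runs through curves with prescribed tangency to a line. Vakil \cite{Va} treated Hirzebruch surfaces and the plane blown up at points of a conic. Write $\PP^2_{a,b}$ for the plane blown up at $a$ points on a conic $E$ and $b$ points outside it. Shoval and Shustin found such a recursion for $\PP^2_6=\PP^2_{5,1}$ \cite{SS1}, and then for all $\PP^2_{a,1}$ \cite{SS2}. The invariants without tangency conditions were computed for $\PP^2_7$ in \cite{SS2}, for $\PP^2_8$ by Brugall\'e \cite{Br}, and for all $\PP^2_n$ by Parker \cite{Pa}. Bousseau \cite{Bo} identified the refinement by Hodge classes with the Block--G\"ottsche count. This refinement was extended to $\PP^2_{a,0}$ by Arg\"uz and Bousseau \cite{AB} and by Ding and Hu \cite{DH}.

The recursions of \cite{CH,SS1,SS2,DH} require $-(K_\Sigma+E)$ to be nef on the surface $\Sigma$. For a $(-1)$-curve on $\PP^2_n$ this means $n\le6$. Each step uses up a point constraint, so the recursion stops at the invariants without point constraints. In the nef case these form a short list, and in general they do not. Relative invariants can in principle be reconstructed from absolute descendant invariants \cite{MP}, but that procedure does not provide a formula.

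We remove the nefness condition. Theorem \ref{main} is a recursive formula for the relative invariants of all $\PP^2_n$ and $\PP^2_{a,b}$, with all tangency conditions and with Hodge classes. It involves no other invariants and needs no point constraint. The proof goes as follows:
\begin{itemize}
\item we make $E$ a section of a ruling and consider invariants relative to $E$ and a disjoint section $E^-$;
\item we move one point constraint to $E$ or to $E^-$, and equate the results;
\item elementary transformations turn this equality into an equation with a unique solution, which we express by residues;
\item we discard $E^-$, after which only one explicitly known term of the initial data contributes.
\end{itemize}
The new feature of the formula is that $E$ is subtracted with arbitrary multiplicity in a single step.

The interpretation of \cite{CH} by degeneration of the target is due to Ionel and Parker \cite{IP}. Our generating series follow Getzler \cite{Ge} and Cooper and Pandharipande \cite{CP}. The idea of obtaining a recursion by moving one constraint in two opposite directions is used, in a tropical setting, in \cite{Pa}.

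Our numbers are Gromov--Witten invariants. In the range of \cite{SS1,SS2} they specialize to Severi degrees (Proposition \ref{enum}). Beyond it they are virtual in general, and we do not compute the Severi degrees with tangency conditions on $\PP^2_n$, $n\ge7$. In fact, for $n\ge8$ the number of curves satisfying the constraints can be infinite (Proposition \ref{excess}).

\section{Families of curves on $\PP^2_n$}

\subsection{General setting}

A \emph{ruled pair} $(\Sigma,E)$ is a smooth complex projective surface with a morphism to $\PP^1$ and a section $E$, such that the general fibre $F$ is rational and every singular fibre is a union of two $(-1)$-curves. Put $e=E^2$, and let $G_1,\dots,G_s$ be the fibre components disjoint from $E$. The classes $E,F,G_j$ form a basis of $\mathrm{Pic}(\Sigma)$. Hence a class $D$ is determined by $d=DF$, $m_j=DG_j$ and $DE$.

Let $L,E_1,E_2,\dots$ be the usual basis on a blown-up plane. The pencil $F=L-E_1$ gives the following ruled pairs:
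\begin{itemize}
\item $\PP^2_n$ with $E=E_1$ and $e=-1$, or with $E$ a generic line and $e=1$;
\item $\PP^2_{a,b}$, $a\ge1$, with $E$ the conic, $E_1$ meeting $E$, and $e=4-a$.
\end{itemize}
For $n\ge3$, Cremona transformations take any $(-1)$-curve on $\PP^2_n$ to $E_1$.

For a finitely supported sequence $\alpha=(\alpha_k)$, put $\|\alpha\|=\sum\alpha_k$, $I\alpha=\sum k\alpha_k$ and $\alpha!=\prod\alpha_k!$. Let $e_k$ be the $k$-th unit sequence. Take $D\ne0$, $g\ge0$, and nonnegative sequences $\alpha,\beta$ with $I\alpha+I\beta=DE$, and put
$$R=R(D,g,\beta)=-D(K_\Sigma+E)+\|\beta\|+g-1 .$$
Let $\overline{\mathcal M}_h$ be the space of relative stable maps \cite{Li} to $(\Sigma,E)$ of class $D$ from connected curves of genus $h$. The curves carry $R$ interior markings and, for each $k$, they have $\alpha_k+\beta_k$ labeled contacts of order $k$. We call $\alpha_k$ of these contacts fixed and the others moving. Define
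\begin{equation}\label{defN}
N(D,g,\alpha,\beta)=\frac1{\beta!}\sum_{j\ge0}(-\eps^2)^j\int_{[\overline{\mathcal M}_{g+j}]^{\rm vir}}\lambda_j\prod_{\rm interior}\mathrm{ev}^*[\mathrm{pt}_\Sigma]\prod_{\rm fixed}\mathrm{ev}^*[\mathrm{pt}_E],
\end{equation}
where $\lambda_j$ is the $j$-th Chern class of the Hodge bundle. We set $N=0$ if $R<0$. At $\eps=0$ this is the usual relative invariant of genus $g$.

\subsection{Dimension count and generic elements}

\begin{proposition}\label{enum}
Let $\Sigma=\PP^2_{a,1}$, $a\ge5$, and $-D(K_\Sigma+E)>0$. Then $N(D,g,\alpha,\beta)|_{\eps=0}$ is the Severi degree $N_\Sigma(D,g,\alpha,\beta)$ of \cite{SS1,SS2}.
\end{proposition}

{\bf Proof}. Put $\Lambda=-(K_\Sigma+E)$, so that $\Lambda E=2$. We use Proposition 2.1 of \cite{SS1,SS2} in the following form. A map of class $D'$ from a smooth curve of genus $g'$, with $\ell$ points over $E$, passes through at most $\Lambda D'+g'-1+\ell$ generic points, chosen on or off $E$. If the bound is attained and $\Lambda D'>0$, then the map is a birational immersion, its image is smooth along $E$, and its moving contacts avoid any finite set given in advance.

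Fix $R$ generic points off $E$ and $\|\alpha\|$ on $E$. Project a relative stable map of genus $g$ through these points to a map $f:C\to\Sigma$. Let $C_i$ be the normalized components whose images are curves other than $E$, with data $D_i,g_i,\ell_i$ as above. Let $B$ run over the connected components of $f^{-1}(E)$. Write $g_B$ for the arithmetic genus of $B$, $d_B$ for its degree over $E$, and $n_B$ for its number of contact markings. If $d_B=0$, the contact orders in $B$ add up to the intersection number of $E$ with the adjacent branches, so $n_B\ge1$. Computing the genus of $C$ gives
$$R+\|\alpha\|\ge\sum_i(\Lambda D_i+g_i-1+\ell_i)+\sum_B(2d_B+g_B-1+n_B),$$
with equality only if $C$ has no nodes outside $f^{-1}(E)$.

A chosen point lying on no $f(C_i)$ is the image of a marking in some $B$ with $d_B>0$. Such a $B$ accounts for at most $n_B<2d_B-1+n_B$ points. Hence all the bounds are attained, each point lies on exactly one $f(C_i)$, and $d_B=g_B=0$, $n_B=1$ for all $B$.

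Some $C_i$ has $\Lambda D_i>0$. Its contacts with $E$ have distinct images, which avoid the other $f(C_j)$. Connectedness and stability now give $C=C_i$. Since $\Lambda D+\|\beta\|>0$, the normal bundle twisted by the tangency conditions has degree greater than $2g-2$. So the map is unobstructed, and by generic smoothness it contributes $1$. \proofend

\begin{proposition}\label{excess}
Let a $(-1)$-curve $E\subset\PP^2_n$ have degree $\nu=EL\ge4$. Let $k\ge\nu$ and $g=\binom{k-1}2$. The smooth curves in $|kL|$ having $\nu$ contacts of order $k$ with $E$ form a family of dimension at least
$$R(kL,g,\nu e_k)+\tfrac12(\nu-2)(\nu-3).$$
\end{proposition}

{\bf Proof}. Let $f=0$ be the plane image of $E$. Consider the curves $\ell^k+fh=0$, where $\ell$ is a generic linear form and $h$ is a generic form of degree $k-\nu$. They avoid the blown-up points and have the required contacts. They are smooth by Bertini's theorem, since $fh=0$ is smooth at the base points $\ell=f=0$. The curve determines the line $\ell=0$, and then $h$ once $\ell$ is normalized. So the family has dimension $2+\binom{k-\nu+2}2$, whereas $R=\frac12k(k+3)-k\nu+\nu$. \proofend

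On $\PP^2_8$ one can take $E=4L-2(E_1+E_2+E_3)-E_4-\dots-E_8$. On $\PP^2_9$ the degree $\nu$ is unbounded. Thus the dimension bound of \cite[Proposition 2.1]{SS1} fails for every $n\ge8$, and for $n\ge9$ it fails by arbitrarily large amounts. Excess families of curves tangent to a plane curve were found earlier by Ciliberto and Dedieu; see \cite{Pe}.

\subsection{Statement of the problem}

Introduce the series
\begin{equation}\label{defZ}
Z_\Sigma=\exp\sum_{D,g,\alpha,\beta}N(D,g,\alpha,\beta)\,\hbar^{g-1}Q^{DF}\,\frac{t^R}{R!}\,\frac{u^\alpha}{\alpha!}\,v^\beta\prod_jz_j^{DG_j}.
\end{equation}
It is well defined: a monomial determines the total class, an effective class has finitely many effective decompositions, and $D,R,\beta$ determine $g$. Write
$$Z_\Sigma=Z_\Sigma|_{Q=0}\cdot\sum_{d\ge0}Z_dQ^d,\qquad Z_0=1 .$$
The first factor comes from curves contained in fibres, and is elementary (Lemma \ref{cap}). The logarithm of the second factor contains all the other invariants.

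\smallskip
{\bf Problem}. {\it Find $Z_d$ for every ruled pair and every $d$.}
\smallskip

The answer is Theorem \ref{main}. Throughout, $\CT$ denotes the constant term in the variables $y,y_1,y_2,\dots$, and
$$[k]=\frac{2\sin(k\eps/2)}{\eps},\qquad q=e^{\sqrt{-1}\,\eps}.$$
For $k\neq0$, the series $[k]=-[-k]$ is a unit of $\Q[[\eps]]$ with constant term $k$.

\section{Degeneration}

\subsection{Gluing and local contributions}

We also use invariants relative to two disjoint sections $E$ and $E^-$. In that case $\alpha,\beta,u,v$ are indexed by $k\in\Z\setminus\{0\}$, and a negative index $k$ means a contact of order $|k|$ with $E^-$. In $R$ we replace $E$ by $E+E^-$. Definitions (\ref{defN}) and (\ref{defZ}) are otherwise unchanged.

Suppose that $X$ degenerates to $X'\cup X''$, with the section $E^-$ of $X'$ glued to the section $E$ of $X''$. The degeneration formula \cite{Li}, in the form used in \cite{CP,Bo}, computes $Z_X$ as follows. In $Z_{X'}$ substitute
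\begin{equation}\label{glue}
u_{-k}\mapsto\hbar k\frac{\partial}{\partial v''_k},\qquad v_{-k}\mapsto\hbar k\frac{\partial}{\partial u''_k}\qquad(k>0),
\end{equation}
apply the resulting operator to $Z_{X''}$, and set $u''_k=v''_k=0$ for $k>0$. The point variables add: $t=t'+t''$. The Hodge classes do not change this rule, because $\sum_j(-\eps^2/\hbar)^j\lambda_j$ is multiplicative under gluing.

We need three local computations.
\begin{enumerate}
\item[(L1)] Let $DF=0$ and $R+\|\alpha\|>0$. A connected curve lies in one fibre, so $N=0$ unless $D=kF$ and $R+\|\alpha\|=1$. In that case the trivial normal bundle of the fibre contributes $(-1)^h\lambda_h$ in genus $h$. Since $\lambda_h^2=0$ for $h>0$, the invariants with $g=0$ do not depend on $\eps$. With two sections, the totally ramified cover gives $N(kF,0,e_{\pm k},e_{\mp k})=1/k$ and $N(kF,0,0,e_k+e_{-k})=1$. With one section, $N(F,0,e_1,0)=N(F,0,0,e_1)=1$.
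\item[(L2)] If a $(-1)$-curve $G$ meets the relative divisor transversally at one point, then the invariant of class $kG$ with $g=0$ and a single moving contact is $(-1)^{k-1}/(k[k])$ \cite[Theorem 5.1]{BP}.
\item[(L3)] On a Hirzebruch surface relative to two disjoint sections, if $DF=1$, then $N(D,0,\alpha,0)=\prod_k([k]/k)^{\alpha_k}$ \cite[Theorem 2.1]{Bo}. Here $R=1$.
\end{enumerate}
We abbreviate
$$\Pi=\exp\sum_{k\ne0}\frac{u_kv_{-k}}{|k|\hbar},\qquad C^\pm(w)=\exp\sum_{k>0}\frac{(-1)^{k-1}v_{\pm k}w^k}{k[k]\hbar},\qquad u(y)=\sum_k\frac{[k]}ku_ky^k .$$

\begin{lemma}\label{blow}
Let $X$ be a ruled pair, possibly with a second relative section. Let $\widetilde X$ be its blow-up at a generic point of $E$, with exceptional curve $G$, and record $DG$ by a variable $w$. Then $Z_{\widetilde X}$ is obtained from $Z_X$ by substituting $u(y)\mapsto u(y)+\log(1+wy)$ and multiplying by $C^+(1/w)$.
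\end{lemma}

{\bf Proof}. Degenerate $X$ to the normal cone of $E$. Move the blown-up point to the outer section of the new component $X'$, and leave all point constraints in $X''=X$. On $X'$ we have $-(K+E+E^-)=2F$, so $2d+g-1+\|\beta\|=0$. Hence $d=0$ and $\|\beta\|\le1$.

If $\alpha\ne0$, then (L1) gives the terms of $\log\Pi$. If $\alpha=0$, there is exactly one contact, $g=0$, and the class is a multiple of $G$ or of $F-G$. By (L2), $Z_{X'}|_{t=0}=\Pi\,C^+(1/w)C^-(w)$. Under (\ref{glue}), $\Pi$ acts as the identity, and $C^-(w)$ shifts $u_k$ by $(-1)^{k-1}w^k/[k]$. \proofend

\subsection{Surfaces with two sections}

For $e\in\Z$, take the Hirzebruch surface with disjoint sections $E,E^-$ of squares $e,-e$. Let $Y_e$ be its blow-up at $s$ points lying in distinct fibres and off both sections, with exceptional curves $G_j$. We consider $Y_e$ relative to $E\cup E^-$. With $|m|=\sum m_j$, we have
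\begin{equation}\label{dim}
R=2d-|m|+g-1+\|\beta\|,\qquad I\alpha+I\beta=ed .
\end{equation}
Let $\Gamma=\exp\sum_jN(G_j,0,0,0)/(\hbar z_j)$, and define $W_{e,d}$ by
$$Z_{Y_e}=\Pi\,\Gamma\sum_{d\ge0}W_{e,d}\,Q^d .$$

\begin{lemma}\label{fib}
The series $W_{e,0}$ does not depend on $u$. Its coefficient of $t^rz^m$ contains only powers $\hbar^j$ with $j\ge-r-|m|$.
\end{lemma}

{\bf Proof}. Consider a nonzero invariant with $d=0$, and use (L1) and (\ref{dim}). If there are no contacts, then $D=G_j$ and $g=0$. If $\alpha\ne0$, we get a term of $\log\Pi$. In all other cases $\|\beta\|\ge2$, so $R+|m|\ge1$, while the exponent of $\hbar$ is $g-1\ge-1$. \proofend

\begin{proposition}\label{kernel}
For each $d$ there is a symmetric formal series $K_d$ in $y_1^{\pm1},\dots,y_d^{\pm1}$, whose coefficients depend on $v,\hbar,\eps,t,z$ but not on $u$ or $e$, such that
$$W_{e,d}=\CT\Big(K_d\prod_{i=1}^dy_i^{-e}\exp u(y_i)\Big)\qquad\text{for all }e\in\Z .$$
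\end{proposition}

{\bf Proof}. The blow-up of $Y_e$ at a point of $E$, with exceptional curve $G$, is also the blow-up of $Y_{e-1}$ at a point of $E^-$, with exceptional curve $F-G$. Apply Lemma \ref{blow} to both descriptions. After cancelling the common factor $\Pi\,\Gamma\,C^+(1/w)C^-(w)$, we get
\begin{equation}\label{elm}
W_{e,d}\big(u(y)+\log(1+wy)\big)=w^d\,W_{e-1,d}\big(u(y)+\log(1+w^{-1}y^{-1})\big).
\end{equation}
Define a linear map $\mu_e$ on $\Q[p_k:k\ne0]$ by $\mu_e\big(\exp\sum_k[k]u_kp_k/k\big)=W_{e,d}$. Let $\sigma_i$ be the $i$-th elementary symmetric function written in the power sums $p_1,p_2,\dots$, and let $\bar\sigma_i$ be the same polynomial in $p_{-1},p_{-2},\dots$. Both are zero for $i<0$. The coefficient of $w^i$ in (\ref{elm}) says that
$$\mu_e(f\sigma_i)=\mu_{e-1}(f\bar\sigma_{d-i})\qquad\text{for all }f\text{ and all }e,i\in\Z .$$
The case $i=d$ gives $\mu_{e-1}(f)=\mu_e(f\sigma_d)$. It follows that $\mu_e$ vanishes on the ideal generated by $\sigma_i,\bar\sigma_i$ for $i>d$, and by $\sigma_i-\sigma_d\bar\sigma_{d-i}$ for $0\le i\le d$.

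The quotient by this ideal is $\Q[\sigma_1,\dots,\sigma_d,\sigma_d^{-1}]$. This is the ring of symmetric Laurent polynomials in $y_1,\dots,y_d$, with $p_k=\sum_iy_i^k$. On it, $\mu_e(f)=\mu_0(\sigma_d^{-e}f)$. Define $K_d$ by $\CT(fK_d)=\mu_0(f)$. \proofend

Put
$$A(y)=-\sum_{k\ne0}[k]v_ky^k,\qquad S_d=\sum_{i=1}^dA(y_i),\qquad H=\frac1\hbar\sum_{k>0}v_kv_{-k}.$$
Let $v+\delta^+(y)$ denote the substitution $v_k\mapsto v_k+\hbar[k]y^{-k}$ for all $k>0$. Let $v+\delta^-(y)$ denote the substitution $v_{-k}\mapsto v_{-k}+\hbar[k]y^k$ for all $k>0$. We write $\Sym$ for the average over permutations of the $y_i$.

\begin{proposition}\label{rel}
For $d\ge1$, with $K_{d-1}$ written in $y_1,\dots,y_{d-1}$,
\begin{equation}\label{erel}
S_dK_d=\hbar^{-1}\Sym\Big(K_{d-1}\big(v+\delta^+(y_d)\big)-K_{d-1}\big(v+\delta^-(y_d)\big)\Big).
\end{equation}
\end{proposition}

{\bf Proof}. By (\ref{dim}), (L1) and (L3), the series of $Y_e$ in the case $s=0$ is
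$$\Pi\cdot\Big(1+tH+\frac{tQ}\hbar\CT\big(y^{-e}\exp u(y)\big)\Big)+O(t^2).$$
Degenerate $Y_e$ to the normal cone of $E$ (upper sign) or of $E^-$ (lower sign), and put one point in the new component. Applying (\ref{glue}) and dividing by $\Pi\,\Gamma$ gives
$$\frac{\partial W_{e,d}}{\partial t}=HW_{e,d}+\sum_{k>0}kv_{\pm k}\frac{\partial W_{e,d}}{\partial u_{\pm k}}+\frac1\hbar\CT\Big(y^{-e}\exp u(y)\cdot W_{e,d-1}\big(v+\delta^\pm(y)\big)\Big).$$
Here $HW_{e,d}$ arises from differentiating $\Pi$, and the variables $u_{\mp k}$ in $u(y)$ arise from shifting $v$ in $\Pi$.

Subtract the two equations and apply Proposition \ref{kernel} with $e=0$. We find that the two sides of (\ref{erel}) have the same constant term after multiplication by $\prod_i\exp u(y_i)$. This suffices, since the monomials in the $p_k$, $k\neq0$, span the symmetric Laurent polynomials. \proofend

Denote by $X^\circ$ the result of substituting in a series $X$
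$$u_{-k}=0\ \ (k\ge1),\qquad v_{-1}=1,\qquad v_{-k}=0\ \ (k\ge2).$$

\begin{lemma}\label{cap}
Put $\Psi=\exp(tv_1/\hbar)\prod_jC^+(z_j)$. For every ruled pair, $Z_\Sigma|_{Q=0}=\exp(u_1/\hbar)\,\Gamma\,\Psi$. If $e\le0$, then $W_{e,d}^\circ=\Psi Z_d$. In particular, $K_0^\circ=\Psi$.
\end{lemma}

{\bf Proof}. A connected curve in a fibre has class $kF-mG_j$ with $k\ge\max(0,m)$, and then $R=k-m+g-1+\|\beta\|$. By (L1), a nonzero invariant has $g=0$ and one of three forms: the class is $F$; or it is $G_j$; or it is $k(F-G_j)$ and $\beta=e_k$. Now (L1) and (L2) give the first claim.

Let $e\le0$. After contraction of the $G_j$, the sections disjoint from $E$ move in a system without base points. So we may take $\Sigma=Y_e$ as a surface. Degenerate $\Sigma$ to the normal cone of $E^-$, keeping all point constraints in $Y_e$. The new component is a Hirzebruch surface relative to one section $E''$ of square $e$. Its effective classes are $dE''+kF$ with $d,k\ge0$, and $R=2d+k+g-1+\|\beta\|$. So its series at $t=0$ is $\exp(u_1/\hbar)$. By (\ref{glue}), $Z_\Sigma=Z_{Y_e}^\circ$. Finally, $\Pi^\circ=\exp(u_1/\hbar)$. \proofend

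\section{Solution of the degeneration relation}

In this section we work modulo an arbitrary fixed power of $\eps$. The function
\begin{equation}\label{phi}
\varphi(y,y')=\frac{[1]^2\,yy'(y+y')}{(y-y')(y-qy')(y-q^{-1}y')},
\end{equation}
expanded in $\eps$, is then rational with poles only at $y=y'$. It is antisymmetric, and its expansion in $y'/y$ is $\sum_{k>0}[k]^2(y'/y)^k$. Therefore:
\begin{enumerate}
\item[($*$)] both substitutions $v+\delta^\pm(y')$ replace $A(y)$ by $A(y)+\hbar\varphi(y,y')$, where $\varphi$ is expanded in $y/y'$ for $\delta^+$ and in $y'/y$ for $\delta^-$.
\end{enumerate}

\subsection{Preliminaries}

A \emph{symbol of rank $d$} is a formal series in monomials $\hbar^jv^\beta y_1^{i_1}\cdots y_d^{i_d}$ that is symmetric in the $y$'s. We allow $j,i_1,\dots,i_d,\beta_{-1}\in\Z$, require $\beta_k\ge0$ for $k\ne-1$, and impose:
\begin{enumerate}
\item[(S1)] $j$ is bounded below, and $j+\|\beta\|$ takes finitely many values;
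\item[(S2)] $i_1+\dots+i_d=I\beta$.
\end{enumerate}
Multiplication by $\prod_iA(y_i)$ is invertible on symbols: expand $1/A(y)$ around the term $[1]v_{-1}/y$ of $A(y)$. Call a series \emph{regular} if it has no negative powers of $v_{-1}$. Call a symbol \emph{admissible} if each of its coefficients in $\hbar$ becomes regular after multiplication by some power of $\prod_iA(y_i)$.

For symbols $K,K'$ in disjoint groups of variables $y,y'$, put
$$K*K'=\Sym\Big(K\big(y;v+\textstyle\sum_i\delta^-(y'_i)\big)\cdot K'\big(y';v+\sum_i\delta^+(y_i)\big)\Big),$$
expanded in powers of $\hbar$.

Every coefficient of this product is a finite sum. Indeed, each replacement of a factor $v_k$ brings a factor $\hbar$. So (S1) bounds the number of replacements, and leaves finitely many choices for the exponents of $\hbar$ and of the unreplaced $v_k$. Then (S2) for $K$ fixes the sum of $|k|$ over all replacements in both factors.

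The product is associative. With either bracketing of a triple product, each factor is shifted by $\delta^+$ of the variables to its left and by $\delta^-$ of the variables to its right. Products of admissible symbols are admissible, since by ($*$) a shift turns $1/A$ into a series $\sum_r(-\hbar\sum\varphi)^r/A^{r+1}$. We work in the algebra of formal sums of admissible symbols of ranks $0,1,2,\dots$, with commutator $[\,\cdot\,,\cdot\,]$.

\begin{lemma}\label{inj}
For $d\ge1$, multiplication by $S_d$ is injective on regular series, even without (S1) and (S2). It is also injective on admissible symbols.
\end{lemma}

{\bf Proof}. Suppose that $S_d$ kills a nonzero regular series. Take a nonzero part that is homogeneous in $v$ and in $\hbar$. Set $v_k=0$ for $|k|>k_0$, with $k_0\ge d$ so large that this part stays nonzero. We obtain a polynomial in $v$ with coefficients in a module $M$ over the ring $\mathcal R$ of Laurent polynomials in $y$.

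By McCoy's theorem \cite{Mc}, a zero divisor in a polynomial ring over a commutative ring is killed by a nonzero constant. Apply this to the ring $\mathcal R\oplus M$ with $M^2=0$. Up to units, the coefficients of $S_d$ include the power sums $p_1,\dots,p_d$. These generate the unit ideal of $\mathcal R$ by Newton's identities, a contradiction.

The second claim follows by applying the first to each coefficient in $\hbar$, multiplied by a power of $\prod_iA(y_i)$. \proofend

Fix a monomial $t^rz^m$, and for the rest of this section let $K_d$ denote its coefficient. This is a regular symbol. Indeed, (\ref{dim}) gives (S2) and $j+\|\beta\|=r+|m|-2d$. The lower bound on $j$ follows by induction from Lemma \ref{fib}, relation (\ref{erel}) and Lemma \ref{inj}.

Regard $H$ as a symbol of rank $0$, and let $T$ be the symbol $\hbar^{-1}$ of rank $1$. Direct substitution gives $[X,H]=S_dX$ for every $X$ of rank $d$. So (\ref{erel}) says that $K=\sum_dK_d$ satisfies
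\begin{equation}\label{comm}
[K,H+T]=0 .
\end{equation}

\subsection{Residues}

For $l\ge1$ put
$$A_i=A(y_i)+\hbar\sum_{j\le l,\ j\ne i}\varphi(y_i,y_j),\qquad \Omega_l=\prod_{k=1}^l\frac1{A_1+\dots+A_k}.$$
Expand $\Omega_l$ in powers of $\hbar$ and of the $v_k$, $k\ne-1$. Its coefficients are homogeneous rational functions of $y$. For a rational function $f$, define
$$\Res^{(l)}f=\Res_{y_l=y_1}\frac{dy_l}{y_l}\cdots\Res_{y_2=y_1}\frac{dy_2}{y_2}\,f .$$
The residue in $y_2$ is taken first, then the one in $y_3$, and so on, with the remaining variables as independent parameters. We set $\Res^{(1)}f=f$. Define a symmetric series $\Delta_l$ by
\begin{equation}\label{Delta}
\CT(f\Delta_l)=\hbar^{-l}\CT\Res^{(l)}(f\,\Omega_l)
\end{equation}
for all symmetric Laurent polynomials $f$.

\begin{lemma}\label{res}
The series $\Delta_l$ is an admissible symbol of rank $l$. Moreover, $S_1\Delta_1=T$, and $S_l\Delta_l=[T,\Delta_{l-1}]$ for $l\ge2$.
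\end{lemma}

{\bf Proof}. Every monomial of $\Delta_l$ has $j\ge-l$ and $j+\|\beta\|=-2l$, and (S2) holds by homogeneity.

Each coefficient of $\Omega_l$ in $\hbar$ is a polynomial in the $\varphi(y_i,y_j)$ and in $1/S_1,\dots,1/S_l$. Taking the residues amounts to differentiating and restricting to the diagonal, where $S_k$ becomes $kA(y_1)$. So each coefficient of $\Res^{(l)}(f\Omega_l)$ in $\hbar$ is a finite combination of derivatives of $f$ at $(y_1,\dots,y_1)$. The coefficients of this combination are polynomials in $y_1^{\pm1}$, $1/A(y_1)$ and derivatives of $A$ at $y_1$. This proves admissibility. It also shows that the shifts $\delta^\pm$ act on $\Delta_l$ by rule ($*$) applied inside (\ref{Delta}).

The equality $S_1\Delta_1=T$ is immediate. Let $l\ge2$. By antisymmetry of $\varphi$ we have $A_1+\dots+A_l=S_l$. Hence $S_l\Omega_l$ is obtained from $\Omega_{l-1}$ by replacing $A(y)$ with $A(y)+\hbar\varphi(y,y_l)$. The coefficients of
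$$\omega=\hbar^{-l}\Res^{(l-1)}(fS_l\Omega_l)$$
are rational in $y_1,y_l$, with poles only on $y_1y_l(y_1-y_l)=0$. By ($*$), $\CT(f\cdot(T*\Delta_{l-1}))$ is the constant term of $\omega$ in the region $|y_l|>|y_1|$. Likewise, $\CT(f\cdot(\Delta_{l-1}*T))$ is its constant term in the region $|y_l|<|y_1|$. By the residue theorem, the difference is $\CT\Res_{y_l=y_1}\omega\,dy_l/y_l=\CT(fS_l\Delta_l)$. \proofend

\begin{proposition}\label{flow}
For every $d\ge1$,
\begin{equation}\label{eflow}
d\,K_d=\sum_{l=1}^d\big(\Delta_l*K_{d-l}-K_{d-l}*\Delta_l\big).
\end{equation}
\end{proposition}

{\bf Proof}. Put $\Delta=\sum_l\Delta_l$. Lemma \ref{res} says that $[\Delta,H+T]=T$. Let $\theta$ be the derivation that multiplies a symbol by its rank. Then $\theta(H+T)=T$ as well, so the derivation $\partial=\theta-[\Delta,\cdot\,]$ kills $H+T$.

By (\ref{comm}), $X=\partial K$ commutes with $H+T$. This means that $S_dX_d=[T,X_{d-1}]$ for all $d\ge1$. Since $X_0=0$, Lemma \ref{inj} gives $X_d=0$ by induction, and this is (\ref{eflow}). \proofend

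\section{Recursive formula}

From now on only the variables $u_k,v_k$ with $k>0$ occur. For a ruled pair put
$$U(y)=y^{-e}\exp\Big(\frac{[1]\,t}y+\sum_{k>0}\frac{[k]}ku_ky^k\Big)\prod_{j=1}^s\Big(1+\frac{z_j}y\Big).$$
For a given set of variables $y_i$, and with $\varphi$ as in (\ref{phi}), put
$$B_i=\frac{[1]}{y_i}-\sum_{k>0}[k]v_ky_i^k+\hbar\sum_{j\ne i}\varphi(y_i,y_j),\qquad
\widehat B_i=B_i+\hbar\sum_{k>0}k[k]\,y_i^{-k}\frac\partial{\partial u_k}.$$
Using the variables $y_1,\dots,y_l$, define the operator
$$\mathbf P_l=\hbar^{-l}\CT\Res^{(l)}\left(\prod_{i=1}^lU(y_i)\cdot\prod_{i=1}^l\frac1{\widehat B_1+\dots+\widehat B_i}\cdot\exp\Big(\hbar\sum_{i=1}^l\sum_{k>0}[k]\,y_i^{-k}\frac\partial{\partial v_k}\Big)\right).$$
The three factors act from right to left. Before taking residues, everything is expanded in powers of $\hbar,\eps,t,u,v,z$.

\begin{theorem}\label{main}
For every ruled pair $(\Sigma,E)$, in particular for $\PP^2_n$ and $\PP^2_{a,b}$, the series $Z_d$ are determined by $Z_0=1$ and
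\begin{equation}\label{rec}
d\,Z_d=\sum_{l=1}^d\mathbf P_l\,Z_{d-l}.
\end{equation}
Equivalently,
\begin{equation}\label{closed}
Z_d=\hbar^{-d}\sum_{l_1+\dots+l_p=d}\frac1{l_1(l_1+l_2)\cdots(l_1+\dots+l_p)}\ \CT\Res\prod_{i=1}^d\frac{U(y_i)}{B_{i_*}+\dots+B_i}.
\end{equation}
In (\ref{closed}):
\begin{itemize}
\item the sum is over ordered decompositions of $d$ into positive parts;
\item $\{1,\dots,d\}$ is cut into consecutive blocks of sizes $l_1,\dots,l_p$, and $i_*$ is the first index of the block containing $i$;
\item the $B_i$ are formed with all $d$ variables, and $\varphi(y_i,y_j)=-\varphi(y_j,y_i)$ is expanded in $y_i/y_j$ when $i<j$ lie in different blocks;
\item $\Res$ applies $\Res^{(l_k)}$ to the variables of the $k$-th block, for each $k$.
\end{itemize}
\end{theorem}

{\bf Proof}. {\it Step 1: Equivalence of the two formulas}. Apply $\mathbf P_l$ to a term of (\ref{closed}) for $d-l$, written in variables $y'_j$. By ($*$), the shift of $v$ adds $\hbar\sum_i\varphi(y'_j,y_i)$ to each old $B_j$. The derivative $\partial/\partial u_k$ acts on $\prod_jU(y'_j)$ as multiplication by $\frac{[k]}k\sum_j(y'_j)^k$. So $\widehat B_i$ becomes $B_i+\hbar\sum_j\varphi(y_i,y'_j)$. In both cases $\varphi$ is expanded in $y'_j/y_i$.

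The result is the term with one more block, of size $l$, at the end. Dividing by $d$ gives it the weight stated in (\ref{closed}). So (\ref{closed}) is the solution of (\ref{rec}), and it suffices to prove (\ref{closed}).

\smallskip
{\it Step 2: The case $e\le0$}. For a symbol $X$ put
$$\langle X\rangle=\CT\Big(X\prod_iy_i^{-e}\exp u(y_i)\Big)^\circ .$$
By Proposition \ref{kernel} and Lemma \ref{cap}, $\langle K_d\rangle=\Psi Z_d$.

We claim that $\langle X*\Delta_l\rangle=0$ for every $X$. Each monomial of $\Delta_l$ has $\|\beta\|\le-l$, so $\beta_{-1}\le-l$. If the monomial survives the substitution $\circ$, then by (S2) its total degree in the variables $y'$ of $\Delta_l$ is at least $l$. The shift $\delta^+$ changes neither this degree nor the $v_k$ with $k<0$. The shift $\delta^-$ in $X$ introduces only nonnegative powers of $y'$. So does the factor $\prod_iy_i^{-e}\exp u(y_i)^\circ$, because $e\le0$. Hence there is no constant term.

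Iterating (\ref{eflow}) expresses $K_d$ as
$$\sum_{l_1+\dots+l_p=d}\frac{\Delta_{l_p}*\dots*\Delta_{l_1}*K_0}{l_1(l_1+l_2)\cdots(l_1+\dots+l_p)}$$
plus terms of the form $X*\Delta_l$, which we may drop. In the displayed sum, $K_0$ is shifted only by $\delta^+$, and this commutes with the substitution $\circ$. So only $K_0^\circ=\Psi$ enters, and
$$\Psi\big(v+\delta^+(y)\big)=\Psi(v)\,\exp\Big(\frac{[1]\,t}y\Big)\prod_j\Big(1+\frac{z_j}y\Big).$$
These factors combine with $y^{-e}\exp u(y)^\circ$ to give $U(y)$. Now (\ref{Delta}) and ($*$) identify $\langle K_d\rangle/\Psi$ with the right side of (\ref{closed}).

\smallskip
{\it Step 3: The case $e>0$}. We use induction on $e$. Blow up a generic point of $E$, with exceptional curve $G$. This gives a ruled pair with $E^2=e-1$ and one more component $G_{s+1}=F-G$. Write $\zeta=z_{s+1}$. Since $DG_{s+1}=d-DG$, Lemma \ref{blow} with $w=1/\zeta$ shows that the series of the new pair are
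$$\widetilde Z_d=\zeta^d\,Z_d\big(u(y)+\log(1+y/\zeta)\big).$$
Thus $Z_d$ is the coefficient of $\zeta^d$ in $\widetilde Z_d$. In formula (\ref{closed}) for $\widetilde Z_d$, taking this coefficient replaces $\prod_iy_i^{1-e}(1+\zeta/y_i)$ by $\prod_iy_i^{-e}$. This is (\ref{closed}) for $Z_d$. \proofend

\begin{remark}\rm
By Proposition \ref{enum}, the case $\Sigma=\PP^2_{a,1}$, $\eps=0$ of Theorem \ref{main} computes the numbers of \cite{SS1,SS2} for all classes with $-D(K_\Sigma+E)>0$. The remaining classes are among the initial values of those papers.

The absolute invariants of $\PP^2_n$ are included as well. Take for $E$ a generic line and degenerate to its normal cone. By the proof of Lemma \ref{cap}, the new component contributes $\exp(u_1/\hbar)$. So the absolute invariants, with Hodge classes, equal $N(D,g,0,(DE)e_1)$.
\end{remark}

\begin{example}\rm
Let $\Sigma=(\PP^1)^2$, $e=0$, $d=2$ and $u=0$, and keep only $v_1$. The point constraints cancel the pole at $y_1+y_2=0$. The two terms of (\ref{closed}) then add up to the constant term of $\hbar^{-2}U(y_1)U(y_2)/(B_1(B_1+B_2))$, expanded in $\tau=y_1/y_2$. Hence $N(2E+kF,g,0,ke_1)$ is the coefficient of $\tau^0x^k$ in
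$$\frac{[1]^{2k+2g+2}\ \tau^{g+1}(1+\tau)^{2k+2g+3}}{\big((1-\tau)(1-q\tau)(1-q^{-1}\tau)\big)^{g+1}(1-x/\tau)(1-x)^{g+2}}.$$
For $k=2$, $g=0$ this is $[1]^6(q+10+q^{-1})$, in agreement with the Block--G\"ottsche count. For $k=3$, $\eps=0$ and $g=0,1,2$, it gives the known numbers $96$, $20$, $1$.
\end{example}

\begin{example}\rm
The terms with $l\ge2$ cannot be omitted. Let $\Sigma=\PP^2_2$, let $E$ be a generic line, and put $\eps=t=u=v=0$. The coefficient of $\hbar^{-1}z_1^2$ in $Z_3$ belongs to the class $3E_1-2E_2$. This class is not effective, so the coefficient must vanish. The decompositions $(1,1,1)$, $(2,1)$, $(1,2)$ and $(3)$ contribute, in this order,
$$\frac12-\frac16-1+\frac23=0 .$$
\end{example}

\end{document}
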